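\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Degenerate compressible Navier-Stokes equations]{Entropy-bounded solutions of the 3-D full compressible Navier-Stokes equations with degenerate viscosities and heat conductivity: all exponents and the optimal decay of the density}
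\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 3-D full compressible Navier-Stokes equations with far field vacuum, when the viscosities and the heat conductivity are proportional to $\theta^\nu$. Let $\gamma$ be the adiabatic exponent and $\delta=(\gamma-1)\nu$. Duan, Xin and Zhu constructed local solutions with bounded entropy for $0<\delta<1$ and $\gamma+\delta\le2$. We prove local well-posedness with bounded entropy for all $\gamma>1$ and $\nu\ge0$, for a class of data which contains theirs, and we determine how fast the density may decay. If $\rho_0=(1+|x|^2)^{-p/2}$ and the initial velocity and entropy are smooth compactly supported perturbations of a state at rest, a local solution with bounded entropy and finite viscous dissipation exists if and only if
$$p(1-\delta)\le2\qquad\text{or}\qquad p(\gamma-1+\delta)=1.$$
Entropy-bounded solutions of finite mass exist if and only if $\delta>\frac13$ or $\gamma-1+\delta<\frac13$. In particular there are none for the monatomic hard sphere gas.
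\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A viscous, heat-conducting polytropic gas filling $\R^3$ obeys the full compressible Navier-Stokes equations. When the viscosities and the heat conductivity are proportional to one power of the temperature, as in the Chapman-Enskog theory, they read
\begin{equation}\label{cns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho D_tu+\nabla P=\dv\big(\theta^\nu Q(\nabla u)\big),\\
&c_v\rho D_t\theta+P\dv u=\theta^\nu H(\nabla u)+\kappa_0\dv(\theta^\nu\nabla\theta).
\end{aligned}\right.
\end{equation}
Here $\rho$, $u$, $\theta$ are the density, velocity and temperature, and $D_t=\partial_t+u\cdot\nabla$. The pressure $P$, the specific entropy $S$ and the viscous terms are given by
\begin{equation*}
\begin{gathered}
P=R\rho\theta=Ae^{S/c_v}\rho^\gamma,\qquad c_v=\frac{R}{\gamma-1},\\
Q(G)=\alpha(G+G^\top)+\beta(\operatorname{tr}G)\mathbb I_3,\qquad H(G)=Q(G):G\ge0 .
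\end{gathered}
\end{equation*}
Throughout the paper the constants are only assumed to satisfy
\begin{equation}\label{par}
\gamma>1,\qquad \nu\ge0,\qquad R,A,\alpha,\kappa_0>0,\qquad 2\alpha+3\beta\ge0 .
\end{equation}
We set
\begin{equation*}
\delta=(\gamma-1)\nu,\quad \Lambda=\gamma-1+\delta,\quad b=\frac{\nu}{\nu+1},\quad k=\frac{\kappa_0}{\nu+1},\quad w=\theta^{\nu+1}.
\end{equation*}
The heat conduction term is then $k\Delta w$. We study the Cauchy problem
\begin{equation}\label{ic}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad \rho_0>0,\quad\theta_0>0,
\end{equation}
with vacuum in the far field, and ask for solutions whose entropy is bounded.

We write $\jx=(1+|x|^2)^{1/2}$, $B_r=B(0,r)$, and $Lu=\dv Q(\nabla u)=\alpha\Delta u+(\alpha+\beta)\nabla\dv u$. The notation $f\approx g$ means $C^{-1}g\le f\le Cg$. If $S$ is bounded, then $\theta^\nu\approx\rho^\delta$ and $w\approx\rho^\Lambda$.

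For constant coefficients ($\nu=0$), Cho-Kim \cite{CK} obtained local strong solutions with vacuum, without information on $S$. Li-Xin \cite{LX1,LX3} showed, in one and three dimensions, that $S$ stays bounded if $\rho_0$ decays no faster than $|x|^{-2}$. In \cite{LXf} they proved that in one dimension $S$ becomes unbounded at once if $\rho_0=O(|x|^{-p})$ with $p>2$, and they left the multi-dimensional case open. For a free boundary problem, Liu-Yuan \cite{LY} found immediate blowup of $S$ unless the density vanishes like the distance to the boundary to the power $1/(\gamma-1)$.

For $\nu>0$ the dissipation degenerates at the vacuum as well. The isentropic model with $0<\delta<1$ was treated by Xin-Zhu \cite{XZ}; see Li-L\"u-Yuan \cite{LLY} for recent progress. The case $\kappa_0=0$ is due to Duan-Xin-Zhu \cite{DXZ0}. The work closest to ours is Duan-Xin-Zhu \cite{DXZ}, where \eqref{cns} is solved locally in time with bounded entropy for
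\begin{equation}\label{old}
0<\delta<1,\qquad\gamma+\delta\le2,
\end{equation}
under weighted integrability assumptions and six compatibility conditions. The densities $\rho_0=\jx^{-p}$ admitted there have
\begin{equation}\label{oldp}
\frac1{2(\gamma-1)}<p<\frac{2}{3(1-\delta)} .
\end{equation}
Cao-Jiang \cite{CJ} proved a 2-D counterpart, also under \eqref{old}. For a monatomic gas ($\gamma=\frac53$), \eqref{old} excludes Maxwellian molecules ($\nu=1$) and ionized gases ($\nu=\frac52$). Whether fast decay of $\rho_0$ destroys the boundedness of $S$ is posed as an open question in \cite[Remark 1.5]{DXZ}.

We remove \eqref{old}, find the optimal replacement of \eqref{oldp}, and answer that question. We use the following notion of solution, which includes the regular solutions of \cite{DXZ}.

\begin{definition}\label{def}
A triple $(\rho,u,\theta)\in C([0,T]\times\R^3)$ with $\rho,\theta>0$ is a strong solution if $\nabla u\in L^\infty((0,T)\times\R^3)$, if
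$$(\rho,u,\theta)\in H^1((0,T)\times B_r),\qquad (u,\theta)\in L^2(0,T;H^2(B_r))\qquad\text{for all }r>0,$$
and if \eqref{ic} holds and \eqref{cns} holds a.e. It is entropy-bounded if $S\in L^\infty((0,T)\times\R^3)$. It has finite dissipation if $\theta^\nu H(\nabla u)\in L^1((0,T)\times\R^3)$.
\end{definition}

In unit time, sound travels a distance of order $\rho^{(\gamma-1)/2}$ and diffusion acts over a distance of order $\rho^{(\delta-1)/2}$. We measure the data on a length which dominates both. Fix $\varkappa>0$ and $a\in\R$, and put
\begin{equation}\label{ell}
\ell(x)=\varkappa\rho_0(x)^a,\qquad\text{where}\quad a\le a_*:=\tfrac12\big(\min\{\gamma,\delta\}-1\big).
\end{equation}
For $z\in\R^3$ and $x=z+\ell(z)y$ define
\begin{equation*}
U^z(t,y)=(\sigma^z,v^z,\tau^z)(t,y)=\Big(\log\frac{\rho(t,x)}{\rho_0(z)},\ \frac{u(t,x)}{\sqrt{\theta_0(z)}},\ \log\frac{\theta(t,x)}{\theta_0(z)}\Big),
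\end{equation*}
and
$$\cN(t,z)=\|\nabla U^z(t)\|^2_{H^2(B_1)},\qquad \cV(t,z)=\|v^z(t)\|^2_{H^1(B_1)}.$$
A locally Lipschitz function $\omega>0$ is called an \emph{admissible weight} if $\ell|\nabla\log\omega|$ is bounded.

\begin{theorem}\label{thA}
Let \eqref{par} and \eqref{ell} hold. Assume that $(\rho_0,u_0,\theta_0)\in H^3_{loc}$, that $\rho_0\to0$ as $|x|\to\infty$, and that for some $K$,
\begin{equation}\label{hyp}
\rho_0\le K,\qquad |S_0|\le K,\qquad|\nabla\ell|\le\tfrac18,\qquad\sup_{z\in\R^3}\|U^z(0)\|_{H^3(B_1)}\le K .
\end{equation}
Then there are a time $T_*>0$, depending only on $K,a,\varkappa$ and the constants in \eqref{par}, and an entropy-bounded strong solution on $[0,T_*]$ with
\begin{equation}\label{reg}
\begin{gathered}
(\rho,u,\theta)\in C([0,T_*];H^3_{loc}),\qquad(u,\theta)\in L^2(0,T_*;H^4_{loc}),\\
\sup_{t,z}\|U^z(t)\|_{H^3(B_1)}<\infty .
\end{gathered}
\end{equation}
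It is classical for $t>0$, and it is unique among strong solutions with $\sup_{t,z}\|U^z(t)\|_{W^{1,\infty}(B_1)}<\infty$. Moreover:
\begin{enumerate}
\item $(\rho,u,\theta)\to0$ as $|x|\to\infty$, and $S-S_0\to0$ as $|x|\to\infty$ if $\cN(0,z)\to0$ as $|z|\to\infty$;
\item if $\rho_0\in L^1$, the total mass, momentum and energy are finite and conserved;
\item for every admissible weight $\omega$ and all $t\le T_*$,
\begin{equation}\label{wt}
\int\omega\,\cN(t)\le C_\omega\int\omega\,\cN(0),\qquad
\int\omega\,\cV(t)\le C_\omega\int\omega\Big(\cV(0)+\frac{\theta_0}{\ell^2}\,\cN(0)\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rex}
The condition $|\nabla\ell|\le\frac18$ is a normalization. The last bound in \eqref{hyp} makes $\ell$ Lipschitz, and it persists, with another $K$, when $\varkappa$ is decreased. If $u_0,\,S_0-\bar S\in C_c^\infty$ for a constant $\bar S$, then \eqref{hyp} holds with $a=a_*$ and small $\varkappa$ for
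\begin{itemize}
\item $\rho_0=\jx^{-p}$ with $0<p\le\frac2{1-\delta}$, when $\delta<1$;
\item $\rho_0=e^{-c\jx}$ with any $c>0$, when $\delta=1$;
\item $\rho_0=\phi^{1/a_*}$ with any positive $\phi\in W^{3,\infty}$ tending to $0$, when $\delta>1$.
\end{itemize}
In the first case the upper limit in \eqref{oldp} is tripled and the lower limit disappears; also $S\to\bar S$ at infinity if $p<\frac2{1-\delta}$. In the last case the decay may be arbitrarily fast.
\end{remark}

\begin{remark}
All the data of \cite[Theorem 1.1]{DXZ} satisfy \eqref{hyp}, and for them the two solutions coincide (Proposition \ref{contain}). General data in Theorem \ref{thA} do not have the global Sobolev regularity used in \cite{DXZ}; the estimates \eqref{wt} take its place.
\end{remark}

The second theorem shows that the rates in Remark \ref{rex} are optimal, apart from one exponent. Put
$$\cI(r)=\int_{B_r}\frac{\rho_0^{1-\delta}}{\jx}\,dx .$$

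\begin{theorem}\label{thB}
Let \eqref{par} hold, and suppose that an entropy-bounded strong solution exists on some interval $[0,T]$. Then there is $C$ such that for all $q>0$ and $r\ge C$,
\begin{equation}\label{low}
\int_{r/C<|x|<Cr}\rho_0^q\,dx\ge c_q\,r^{3-q/\Lambda}\,e^{-Cq\,\cI(Cr)}
\end{equation}
with $c_q>0$. Moreover:
\begin{enumerate}
\item if $\delta<1$ and $2\gamma+3\delta>3$, then $\cI(r)$ is not $o(\log r)$; in particular, $\rho_0$ is not $o(|x|^{-2/(1-\delta)})$;
\item if $\rho_0\approx\jx^{-p}$ with $p>0$ and $p(1-\delta)>2$, then $p\Lambda\le1$, and $p\Lambda=1$ if the solution has finite dissipation;
\item if $\delta=1$, then $|x|^{-1}\log\rho_0(x)$ does not tend to $-\infty$.
\end{enumerate}
\end{theorem}

The exponent $p=1/\Lambda$ is a true exception, as our third theorem shows. To state it, let $\Omega_0=B_2$ and $\Omega_j=\{2^{j-1}<|x|<2^{j+1}\}$ for $j\ge1$, and put
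$$[f]_{j,i}=\|f(2^j\cdot)\|_{W^{i,6}(2^{-j}\Omega_j)},\qquad \|f\|_{\cW^i_{s,r}}=\big\|\big(2^{js}[f]_{j,i}\big)_{j\ge0}\big\|_{l^r}.$$
Thus $\cW^i_{s,r}$ consists of functions which decay like $|x|^{-s}$.

\begin{theorem}\label{thC}
Let \eqref{par} hold and $p>2+b$. Assume that $\rho_0\approx\jx^{-p}$, $w_0=\theta_0^{\nu+1}\approx\jx^{-1}$, and
$$\rho_0\in\cW^1_{p,\infty},\qquad u_0\in\cW^2_{(1-b)/2,\,2},\qquad w_0\in\cW^2_{1,\infty},\qquad\Delta w_0\in\cW^0_{3,1}.$$
Then for some $T>0$ there is a strong solution on $[0,T]$ with finite dissipation, $\rho\approx\jx^{-p}$ and $w\approx\jx^{-1}$. It is entropy-bounded if and only if $p\Lambda=1$.
\end{theorem}

Together the three theorems give two complete classifications.

\begin{corollary}\label{corp}
Let \eqref{par} hold, $p>0$, $\rho_0=\jx^{-p}$ and $u_0,\,S_0-\bar S\in C_c^\infty$. An entropy-bounded strong solution with finite dissipation exists on some time interval if and only if
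$$p(1-\delta)\le2\qquad\text{or}\qquad p(\gamma-1+\delta)=1 .$$
\end{corollary}

\begin{corollary}\label{corm}
Let \eqref{par} hold. System \eqref{cns} has an entropy-bounded strong solution with $\rho_0\in L^1$ if and only if $\delta>\frac13$ or $\gamma-1+\delta<\frac13$.
\end{corollary}

\begin{remark}
The second alternative in Corollary \ref{corp} lies outside the first exactly when $2\gamma+3\delta<3$. For $\gamma=\frac75$ and $\nu=0$, the admissible exponents are $0<p\le2$ and $p=\frac52$. So the one-dimensional dichotomy of \cite{LXf} does not extend to $\R^3$. The isolated exponent is a far field analogue of the one in \cite{LY}. For monatomic gases, Corollary \ref{corm} gives finite mass solutions when $\nu>\frac12$ and none for hard spheres ($\nu=\frac12$).
\end{remark}

\begin{remark}
Finite dissipation is needed for the non-existence part of Corollary \ref{corp} only when $2<p(1-\delta)$ and $p\Lambda<1$; we do not know whether it can be dropped there. It holds for every solution with $u\in L^2(0,T;H^1)$ and bounded $\theta$. Theorem \ref{thC} asserts existence only. When bounded entropy is excluded by Theorem \ref{thB} and $S_0$ is bounded, we do not address whether a solution with unbounded entropy exists.
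\end{remark}

Section 2 explains the method and sets up the rescaled system. Theorem \ref{thA} is proved in \S3 and Theorem \ref{thB} in \S4. Theorem \ref{thC} and the corollaries are proved in \S5. The known results that we use are stated in the appendix.

\section{Main strategy}

Instead of looking for global singular weights, we view the solution in each ball $B(z,\ell(z))$ in its own units. There the vacuum is invisible. This combines Kato's uniformly local Sobolev spaces \cite{Ka75} with charts adapted to a degenerate coefficient, as in Amann \cite{Am}. For $\nu=0$ and $a=a_*$, the Lipschitz bound on $\ell$ is the slow decay condition $|\nabla\rho_0|\le C\rho_0^{3/2}$ of \cite{LX3}.

In \S\S2.1--3.3, $C$ depends only on $K,a,\varkappa$ and the constants in \eqref{par}, unless stated otherwise. It never depends on $z$.

\subsection{A rescaled reformulation}
Fix $z$ and drop it from the notation. With $m=e^{\nu\tau-\sigma}$, system \eqref{cns} becomes
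\begin{equation}\label{res}
\left\{\begin{aligned}
&\sigma_t+\eps_1(v\cdot\nabla\sigma+\dv v)=0,\\
&v_t+\eps_1\big(v\cdot\nabla v+Re^\tau\nabla(\sigma+\tau)\big)=\eps_2m\big(Lv+\nu Q(\nabla v)\nabla\tau\big),\\
&\tau_t+\eps_1\big(v\cdot\nabla\tau+(\gamma-1)\dv v\big)\\
&\qquad=\eps_2mc_v^{-1}\big(\kappa_0\Delta\tau+\kappa_0(\nu+1)|\nabla\tau|^2+e^{-\tau}H(\nabla v)\big).
\end{aligned}\right.
\end{equation}
The point $z$ enters only through two constants. By \eqref{ell} and \eqref{hyp}, both are bounded:
\begin{equation}\label{eps}
\eps_1=\frac{\sqrt{\theta_0(z)}}{\ell(z)}\le C\rho_0^{\frac{\gamma-1}2-a}\le C,\qquad
\eps_2=\frac{\theta_0(z)^\nu}{\rho_0(z)\ell(z)^2}\le C\rho_0^{\delta-1-2a}\le C.
\end{equation}
Either may be arbitrarily small, so our estimates must not use a lower bound for them.

Put $W=(v,\tau)$ and $\mathcal LW=(Lv,\kappa_0c_v^{-1}\Delta\tau)$. Then \eqref{res} has the form
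\begin{equation}\label{sym}
U_t+\eps_1\sum_{j=1}^3A_j(U)\partial_jU=\eps_2\big(0,\ m\mathcal LW+G(U,\nabla W)\big),
\end{equation}
where $G$ is smooth in $U$ and a quadratic form in $\nabla W$. Since $c_v(\gamma-1)=R$, the matrices $A_0A_j$ are symmetric for
$$A_0(U)=\operatorname{diag}(R,\ e^{-\tau}\mathbb I_3,\ c_v).$$

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. As $\alpha+\beta>0$, an integration by parts gives, for Lipschitz $g>0$,
\begin{equation}\label{coer}
\int\zeta^2g\,f\cdot Lf\le-\alpha\int\zeta^2g|\nabla f|^2+C\|g\|_{W^{1,\infty}}\|\zeta\nabla f\|_{L^2}\|f\|_{L^2(B_2)}.
\end{equation}
The same holds for $\Delta$, with $1$ in place of $\alpha$.

\subsection{From local to global estimates}
An estimate on $B_1$ will involve norms on $B_2$. We close it with the averaging operator
$$\cK f(z)=\ell(z)^{-3}\int_{B(z,3\ell(z))}f(z')\,dz'.$$

\begin{lemma}\label{geo}
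Assume \eqref{hyp}. If $|z'-z|\le3\ell(z)$, then $\frac58\le\ell(z')/\ell(z)\le\frac{11}8$, and $\rho_0$, $\theta_0$ and each admissible weight take comparable values at $z$ and $z'$. Let $n(z)$ be one of
$$\|\nabla U^z\|^2_{H^2(B_1)},\qquad\|v^z\|^2_{H^1(B_1)},\qquad\|U_1^z-U_2^z\|^2_{L^2(B_1)}.$$
Then the same expression with $B_2$ in place of $B_1$ is at most $C\cK n(z)$. A bound for $\sup_z\|U^z\|$ in $H^3(B_1)$ or $W^{1,\infty}(B_1)$ implies one on $B_2$.
\end{lemma}

\begin{proof}
The first claim follows from $|\nabla\ell|\le\frac18$. Sobolev's inequality at $y=0$ gives
$$\ell\,|\nabla\log\rho_0|+\ell\,|\nabla\log\theta_0|+|u_0|/\sqrt{\theta_0}\le C.$$
So $\rho_0$ and $\theta_0$ are admissible weights, and the second claim follows by integrating along a segment.

Each $x\in B(z,2\ell(z))$ lies in $B(z',\ell(z'))$ for all $z'\in B(x,\ell(z)/2)$, and these $z'$ belong to $B(z,3\ell(z))$. Passing from $U^{z'}$ to $U^z$ translates $y$, multiplies $y$ and $v$ by factors $\approx1$, and adds bounded constants to $\sigma$ and $\tau$. The remaining claims follow from Fubini's theorem.
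\end{proof}

\begin{lemma}\label{gron}
Assume \eqref{hyp}. Let $n(t,z)\ge0$ and $f(z)\ge0$ be bounded and satisfy $n(t)\le f+C_1\int_0^t\cK n(s)\,ds$ on $[0,T]$. Then
$$\sup_zn(t)\le e^{CC_1t}\sup_zf,\qquad\int\omega\,n(t)\le e^{C_\omega C_1t}\int\omega f$$
for every admissible weight $\omega$. If $f\to0$ at infinity, then so does $n$, uniformly in $t$.
\end{lemma}

\begin{proof}
The operator $\cK$ is positive and bounded on $L^\infty$. Iterating the inequality gives $n(t)\le\sum_{j\ge0}(C_1t)^j\cK^jf/j!$. By Lemma \ref{geo} and Fubini's theorem, $\cK$ is bounded on $L^1(\omega\,dz)$. It preserves vanishing at infinity, because $|z|-3\ell(z)\ge\frac58|z|-3\ell(0)$.
\end{proof}

\subsection{Fast decay}
If $\rho_0^{1-\delta}$ decays faster than $|x|^{-2}$, diffusion dominates the time derivative in the far field. Then $w$ is almost superharmonic there and cannot decay faster than $|x|^{-1}$. On the other hand, bounded entropy forces $w\approx\rho^\Lambda$. In \S4 we make this quantitative with a logarithmic estimate in the spirit of Moser \cite{Mo}. In \S5 we show that the harmonic rate $w\approx|x|^{-1}$ is propagated. For this we use Lagrangian coordinates and resolvent estimates in the spaces $\cW^i_{s,r}$.

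\section{Local-in-time well-posedness with far field vacuum}

\subsection{Uniform a priori estimates}

\begin{lemma}\label{apriori}
Assume \eqref{hyp}. Let a solution on $[0,T]$ have the regularity \eqref{reg}, with $\sup_{t,z}\|U^z(t)\|_{H^3(B_1)}\le M$. There are $T_M\in(0,1]$ and $C_M$, depending on $M$ in addition, such that for $t\le\min\{T,T_M\}$ and all $z$,
\begin{align}
&\|U_t^z\|^2_{H^1(B_1)}\le C_M\cN,\label{e1}\\
&\cN(t)+\eps_2\int_0^t\|\nabla^4W^z\|^2_{L^2(B_1)}\,ds\le C\cK\cN(0)+C_M\int_0^t\cK\cN\,ds,\label{e2}\\
&\cV(t)\le C\cK\cV(0)+C_M\int_0^t\big(\cK\cV+\eps_1^2\cK\cN\big)\,ds.\label{e3}
\end{align}
The constant $C$ does not depend on $M$.
\end{lemma}

\begin{proof}
Fix $z$. Unless indicated otherwise, norms are taken over $B_2$. Put
$$N=\|\nabla U\|_{H^2},\qquad D=\|\zeta\nabla^4W\|_{L^2}.$$
By Lemma \ref{geo}, $\|U\|_{H^3}\le C_M$ and $N^2\le C\cK\cN$.

\textbf{Step 1:} Time derivatives. Every term of \eqref{sym} other than $U_t$ contains a factor $\nabla U$ or $\nabla^2W$, and multiplication by an $H^2$ function is bounded on $H^1$. With \eqref{eps} this gives \eqref{e1}, and also $\|U_t\|_{H^1}\le C_MN$ on $B_2$. Hence
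$$\|U(t)-U(0)\|_{L^\infty}\le C\|U(t)-U(0)\|_{H^1}^{1/2}\|U(t)-U(0)\|_{H^2}^{1/2}\le C_Mt^{1/2}.$$
Choose $T_M$ so that the right side is at most $1$. Then $|U|\le C$, so $m\approx1$ and $A_0\approx\mathbb I$, with constants independent of $M$.

\textbf{Step 2:} Proof of \eqref{e2}. For $1\le|\varsigma|\le3$, apply $\partial^\varsigma$ to \eqref{sym}, multiply by $2\zeta^2A_0\partial^\varsigma U$ and integrate. For $|\varsigma|=3$ this is justified by mollification, using Friedrichs' commutator lemma in the equation for $\sigma$. With
$$\mathcal E=\sum_{1\le|\varsigma|\le3}\int\zeta^2A_0\partial^\varsigma U\cdot\partial^\varsigma U,$$
we obtain $\mathcal E'=I_1+I_2+I_3+I_4$, where the terms are as follows.

The first-order part of the system contributes
$$I_1=\eps_1\sum_{\varsigma,j}\int\Big(\partial_j(\zeta^2A_0A_j)\partial^\varsigma U-2\zeta^2A_0[\partial^\varsigma,A_j]\partial_jU\Big)\cdot\partial^\varsigma U\le C_MN^2.$$
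Here we used the symmetry of $A_0A_j$ and the bound $\|[\partial^\varsigma,f]g\|_{L^2}\le C\|\nabla f\|_{H^2}\|g\|_{H^2}$.

The matrix $\partial_tA_0$ acts only on $v$. By \eqref{res}, $|\tau_t|\le C_M(1+\eps_2|\nabla^2\tau|)$. Therefore
\begin{align*}
I_2&=-\sum_\varsigma\int\zeta^2e^{-\tau}\tau_t|\partial^\varsigma v|^2\\
&\le C_MN^2+C_M\eps_2\sum_\varsigma\|\nabla^2\tau\|_{L^3}\|\zeta\partial^\varsigma v\|_{L^6}\|\partial^\varsigma v\|_{L^2}\le C_M(N^2+\eps_2DN).
\end{align*}

By \eqref{coer}, with $g=me^{-\tau}$ for $v$ and $g=m$ for $\tau$, the principal dissipative term satisfies
$$I_3=2\eps_2\sum_\varsigma\int\zeta^2A_0\partial^\varsigma U\cdot\big(0,m\mathcal L\partial^\varsigma W\big)\le-C^{-1}\eps_2D^2+C_M\eps_2(D+N)N .$$

The last term is
$$I_4=2\eps_2\sum_\varsigma\int\zeta^2A_0\partial^\varsigma U\cdot\big(0,\ [\partial^\varsigma,m]\mathcal LW+\partial^\varsigma G\big).$$
Sobolev's inequality gives $\|\zeta\nabla^2W\|_{L^\infty}+\|\zeta\nabla^3W\|_{L^6}\le C(D+N)$. For $|\varsigma|=3$, the commutator consists of terms
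$$\nabla m\,\nabla^4W,\qquad\nabla^2m\,\nabla^3W,\qquad\nabla^3m\,\nabla^2W.$$
After multiplication by $\zeta$, we estimate them in $L^\infty\times L^2$, $L^3\times L^6$ and $L^2\times L^\infty$ respectively. In $\partial^\varsigma G$, the terms with $\nabla W\,\nabla^4W$ and $\nabla^2W\,\nabla^3W$ are treated like the first two. The other terms, and those with $|\varsigma|\le2$, are bounded in $L^2$ by $C_MN$. Thus $I_4\le C_M\eps_2(D+N)N$.

Every occurrence of $D$ carries the factor $\eps_2$. So Young's inequality and \eqref{eps} give
$$\mathcal E'+C^{-1}\eps_2D^2\le C_MN^2.$$
Since $C^{-1}\cN\le\mathcal E\le CN^2$, \eqref{e2} follows.

\textbf{Step 3:} Proof of \eqref{e3}. Write the second equation of \eqref{res} as $v_t-\eps_2mLv=g_1+g_2$, where $g_1$ collects the terms containing $\eps_1$. Then
$$\|g_1\|_{H^1}\le C_M\eps_1N,\qquad|g_2|\le C_M\eps_2|\nabla v|.$$
Apply $\partial^\varsigma$ with $|\varsigma|\le1$, multiply by $2\zeta^2\partial^\varsigma v$ and integrate. Use \eqref{coer}, and integrate by parts in the term containing $\nabla g_2$. This gives
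\begin{align*}
&\frac d{dt}\int\zeta^2(|v|^2+|\nabla v|^2)+C^{-1}\eps_2\|\zeta\nabla^2v\|_{L^2}^2\\
&\qquad\le C_M\Big(\eps_1N+\eps_2\|\zeta\nabla^2v\|_{L^2}+\|v\|_{H^1}\Big)\|v\|_{H^1}.
\end{align*}
Young's inequality and Lemma \ref{geo} now yield \eqref{e3}.
\end{proof}

\subsection{Approximate solutions away from vacuum}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,\infty)$ and $\chi=0$ on $(-\infty,-1]$. Let $\Psi$ solve
$$\Psi'(s)=\chi(s)e^{a(s-\Psi(s))},\qquad\Psi(0)=0.$$
Explicitly, $e^{a\Psi(s)}=1+a\int_0^s\chi(s')e^{as'}ds'>0$ if $a\ne0$, and $\Psi(s)=\int_0^s\chi$ if $a=0$. So $\Psi$ is smooth and nondecreasing, equals $s$ for $s\ge0$, and is constant for $s\le-1$. For $n\ge1$ put $\chi_n=\chi(\log\rho_0+n)$ and
$$\log\rho_{0,n}=\Psi(\log\rho_0+n)-n,\qquad u_{0,n}=\chi_nu_0,\qquad S_{0,n}=\chi_nS_0,\qquad\ell_n=\varkappa\rho_{0,n}^a .$$
These data equal the given ones where $\rho_0\ge e^{-n}$. Outside the compact set $\Gamma_n=\{\rho_0\ge e^{-n-1}\}$ they equal a constant non-vacuum state.

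\begin{lemma}\label{approx}
The data $(\rho_{0,n},u_{0,n},S_{0,n})$ and the length $\ell_n$ satisfy \eqref{hyp}, with a constant independent of $n$.
\end{lemma}

\begin{proof}
The bounds for $\rho_{0,n}$ and $S_{0,n}$ are clear. The equation for $\Psi$ gives $\nabla\ell_n=\chi_n\nabla\ell$, so $|\nabla\ell_n|\le\frac18$. On $\Gamma_n$ we have $\rho_{0,n}\approx\rho_0$, hence $\ell_n\approx\ell$ and $\theta_{0,n}\approx\theta_0$. It follows that
$$\ell_n|\nabla\log\rho_{0,n}|+|u_{0,n}|/\sqrt{\theta_{0,n}}\le C\qquad\text{on }\R^3.$$
So on $\mathcal B=B(z,\ell_n(z))$ the functions $\ell_n,\rho_{0,n},\theta_{0,n}$ are comparable to their values at $z$, and the rescaled data are bounded.

The derivatives of the data are supported in $\Gamma_n$, and $\ell\approx\ell_n(z)$ on $\mathcal B\cap\Gamma_n$. Thus $\mathcal B\cap\Gamma_n$ is covered by a bounded number of balls $B(x_i,\ell(x_i))$ with $x_i\in\mathcal B\cap\Gamma_n$. The functions $\chi$ and $\Psi'$ are bounded together with their derivatives. On each of these balls, the chain and product rules in $H^3(B_1)$ therefore bound the rescaled derivatives of orders $1$ to $3$ in terms of $\|U^{x_i}(0)\|_{H^3(B_1)}\le K$.
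\end{proof}

By Lemma \ref{classical}, the $n$-th data generate an $H^3$ solution on a maximal interval $[0,T_n)$. Define $U_n^z$, $\cN_n$ and $\cK$ using $\ell_n$. The function $M_n(t)=\sup_z\|U_n^z(t)\|_{H^3(B_1)}$ is continuous.

As long as $M_n\le M$ and $t\le T_M$, Lemmas \ref{apriori} and \ref{gron} give
$$\sup_z\cN_n(t,z)\le Ce^{C_Mt},\qquad\sup_z\|U_n^z(t)\|_{L^2(B_1)}\le C+C_Mt.$$
If also $C_Mt\le1$, then $M_n(t)\le C_0$, with $C_0$ independent of $M$ and $n$. Take $M=2C_0$ and $T_*=\min\{T_M,C_M^{-1}\}$. By continuity,
\begin{equation}\label{unif}
M_n(t)\le C_0\qquad\text{for }t\in[0,T_*]\cap[0,T_n).
\end{equation}

We claim that $T_n>T_*$. For fixed $n$, the functions $\ell_n,\rho_{0,n},\theta_{0,n}$ are bounded above and below, and by \eqref{unif} so are $\rho_n$ and $\theta_n$. Hence $\int\cN_n\,dz$ is comparable to $\|\nabla(\log\rho_n,u_n,\log\theta_n)\|^2_{H^2(\R^3)}$, with constants depending on $n$. This quantity is bounded by \eqref{e2} and Lemma \ref{gron} with $\omega=1$. Integrating \eqref{e1} in $z$ then bounds the time derivative in $L^2(\R^3)$. So the $H^3(\R^3)$ distance to the constant state is bounded on $[0,T_*]\cap[0,T_n)$, and Lemma \ref{classical} proves the claim.

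\subsection{The proof of Theorem \ref{thA}}

\begin{proof}
\textbf{Step 1:} Existence. Fix $z$. For large $n$, the data and $\ell_n$ do not depend on $n$ on $B(z,3\ell(z))$, and $\eps_2>0$ is a fixed number. By \eqref{unif}, \eqref{e1} and \eqref{e2}, $U_n^z$ is bounded in $L^\infty_tH^3(B_1)\cap W^{1,\infty}_tH^1(B_1)$, and $W_n^z$ is bounded in $L^2_tH^4(B_1)$. By the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence of $(\log\rho_n,u_n,\log\theta_n)$ converges in $C([0,T_*];H^2_{loc})$. The limit solves \eqref{cns}, \eqref{ic} and obeys the same bounds.

From \eqref{res}, $W_t\in L^2_tH^2_{loc}$, so $W\in C_tH^3_{loc}$. For $|\varsigma|=3$ we have $\partial^\varsigma\sigma\in L^\infty_tL^2_{loc}$ and $(\partial_t+\eps_1v\cdot\nabla)\partial^\varsigma\sigma\in L^2_tL^2_{loc}$. Hence $\sigma\in C_tH^3_{loc}$ by Friedrichs' lemma. This proves \eqref{reg}.

Evaluating $U^z$ and $\nabla U^z$ at $y=0$ gives
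\begin{equation}\label{pt}
\rho\approx\rho_0,\qquad\theta\approx\theta_0,\qquad|u|+\ell|\nabla u|\le C\sqrt{\theta_0},\qquad\ell|\nabla\theta|\le C\theta_0 .
\end{equation}
So $S$ is bounded, $|\nabla u|\le C\eps_1\le C$, and $(\rho,u,\theta)\to0$ at infinity.

By interpolation, $U\in C^{1/8}_tH^{11/4}_{loc}$, so $U$ and $\nabla U$ are H\"older continuous. Then $\sigma_t$ is continuous, and $v$ and $\tau$ solve linear parabolic systems with H\"older coefficients and right sides. Interior Schauder theory \cite{LSU} shows that the solution is classical for $t>0$.

\textbf{Step 2:} Uniqueness. Let $U_1$ correspond to the solution just constructed and $U_2$ to another one in the stated class. In this step $C$ also depends on the bound for $U_2$. The difference $\bar U=U_1-U_2$ satisfies
$$\bar U_t+\eps_1\sum_jA_j(U_1)\partial_j\bar U=\eps_2\big(0,\ m(U_2)\mathcal L\bar W+r_2\big)+r_1,$$
where
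$$|r_1|\le C|\bar U|,\qquad|r_2|\le C\big(|\bar U|(1+|\nabla^2W_1|)+|\nabla\bar W|\big).$$
Multiply by $2\zeta^2A_0(U_1)\bar U$ and integrate. Treat $\partial_tA_0(U_1)$ as in $I_2$, and use \eqref{coer}. This gives
\begin{align*}
&\frac d{dt}\int\zeta^2A_0(U_1)\bar U\cdot\bar U+C^{-1}\eps_2\|\zeta\nabla\bar W\|^2_{L^2}\\
&\qquad\le C\|\bar U\|^2_{L^2(B_2)}+C\eps_2\|\bar U\|_{L^2(B_2)}\big(\|\zeta\nabla\bar W\|_{L^2}+\|\nabla^2W_1\|_{L^3(B_2)}\|\zeta\bar W\|_{L^6}\big).
\end{align*}
By the Sobolev and Young inequalities and Lemma \ref{geo}, the bounded function $n(t,z)=\|\bar U^z\|^2_{L^2(B_1)}$ satisfies $n(t)\le C\int_0^t\cK n\,ds$. Lemma \ref{gron} gives $n=0$.

\textbf{Step 3:} Proof of (1) and (3). Lemma \ref{apriori} applies to the limit solution on $[0,T_*]$. The first estimate in \eqref{wt} follows from \eqref{e2} and Lemma \ref{gron}. For the second, apply Lemma \ref{gron} to \eqref{e3} with
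$$f=C\cK\cV(0)+C\eps_1^2\int_0^{T_*}\cK\cN\,ds,$$
and use the first estimate with the admissible weight $\omega\eps_1^2=\omega\theta_0\ell^{-2}$.

If $\cN(0,z)\to0$, then $\cN(t,z)\to0$ uniformly in $t$, by Lemma \ref{gron}. By \eqref{e1} and interpolation, $\|U^z(t)-U^z(0)\|_{L^\infty(B_1)}\to0$. Since
$$S(t,z)-S_0(z)=c_v\big(\tau^z-(\gamma-1)\sigma^z\big)(t,0),$$
this completes the proof of (1).

\textbf{Step 4:} Proof of (2). By \eqref{pt}, the densities of mass, momentum and total energy are bounded by $C\rho_0$. By \eqref{eps}, $\sqrt{\theta_0}\le C\ell$ and $\theta_0^\nu\le C\rho_0\ell^2$. With \eqref{pt}, this bounds the three fluxes by $C\rho_0\ell\le C'\rho_0\jx$. Test the conservation laws with $\zeta(x/r)$. The flux terms are at most $C'\int_{|x|>r}\rho_0$, which tends to $0$ as $r\to\infty$.
\end{proof}

\subsection{Comparison with the regular solutions of Duan-Xin-Zhu}

\begin{proposition}\label{contain}
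Under the hypotheses of \cite[Theorem 1.1]{DXZ}, Theorem \ref{thA} applies with $a=a_*$ and small $\varkappa$, and $\cN(0,z)\to0$ as $|z|\to\infty$. The regular solution of \cite{DXZ} coincides with the solution of Theorem \ref{thA} on their common time interval.
\end{proposition}

\begin{proof}
Put $h=\rho^{\delta-1}$ and $l=e^{S/c_v}$. The hypotheses include \eqref{old}. They imply that $\rho_0$ and $S_0-\bar S$ are bounded and tend to $0$. They also include $\nabla h_0\in L^q$ for some $q>3$, $\nabla^2h_0\in L^3$, and
$$h_0^{\frac14}\nabla^3h_0,\ \ u_0,\ \ h_0Lu_0,\ \ h_0^{\frac12}\nabla(h_0Lu_0),\ \ h_0^{\frac34}\Delta l_0,\ \ h_0^{\frac34}\nabla(h_0^{\frac12}\Delta l_0)\ \in L^2 .$$
Since $\inf h_0>0$, $\nabla h_0$ is bounded. So $\ell=\varkappa h_0^{1/2}$ satisfies $|\nabla\ell|\le\frac18$ for small $\varkappa$. Also $\ell\to\infty$, and $\gamma+\delta\le2$ gives $\ell^{-1}\le C\sqrt{\theta_0}$. Write $\tilde f(y)=f(z+\ell(z)y)$ and $\ell=\ell(z)$. Rescaling gives
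\begin{gather*}
\|\nabla\tilde h_0\|_{H^2(B_2)}\le C\ell^{-1/2}h_0(z),\qquad\|\Delta\tilde l_0\|_{H^1(B_2)}\le C\ell^{-1},\\
\|\tilde u_0\|_{L^2(B_2)}+\|L\tilde u_0\|_{H^1(B_2)}\le C\ell^{-3/2}\le C\ell^{-1/2}\sqrt{\theta_0(z)}.
\end{gather*}
Interior elliptic estimates for $\tilde u_0$ and $\tilde l_0-e^{\bar S/c_v}$ now give \eqref{hyp} and $\cN(0,z)\to0$.

A regular solution satisfies, uniformly in $t$,
$$\nabla h,\,S\in L^\infty,\qquad u\in H^3,\qquad\nabla l\in L^2,\qquad h\nabla^2u,\ h^{1/2}\nabla^2l\in H^1.$$
As $u$ and $\nabla u$ are bounded and $h_0$ is Lipschitz and bounded below, the continuity equation gives $h\approx h_0$. Hence $\sigma^z$ is bounded in $W^{1,\infty}(B_1)$. On $B_1$ we also have
\begin{gather*}
\|\tilde u\|_{H^2}\le C\ell^{-3/2},\qquad\|\nabla^2\tilde u\|_{L^6}\le C\ell^{-1/2},\\
\|\nabla\tilde l\|_{H^1}\le C\ell^{-1/2},\qquad\|\nabla^2\tilde l\|_{L^6}\le C\ell^{1/2}.
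\end{gather*}
The inequality $\|f\|^2_{L^\infty}\le C\|f\|_{H^1}\|f\|_{W^{1,6}}$ gives $\|\tilde u\|_{W^{1,\infty}}\le C\ell^{-1}\le C\sqrt{\theta_0(z)}$ and $|\nabla\tilde l|\le C$. So the regular solution lies in the uniqueness class of Theorem \ref{thA}.
\end{proof}

\section{Non-existence of entropy-bounded solutions}

In this section we prove Theorem \ref{thB}. Let $(\rho,u,\theta)$ be an entropy-bounded strong solution on $[0,T]$. Constants may depend on it.

\subsection{A logarithmic estimate}
Since $\nabla u$ is bounded, $|u|\le C\jx$ and the flow $X(t,\cdot)$ of $u$ is uniformly bi-Lipschitz. Along particle paths, $\partial_t\log\rho=-\dv u$. Hence
\begin{equation}\label{flow}
\langle X(t,y)\rangle\approx\langle y\rangle,\qquad\rho(t,X(t,y))\approx\rho_0(y),\qquad w\approx\rho^\Lambda .
\end{equation}

\begin{lemma}\label{log}
Let $f=\log w$. For every compactly supported Lipschitz function $\varphi$,
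\begin{equation}\label{logi}
\int_0^T\!\!\int\big(\varphi^2|\nabla f|^2-2\varphi\nabla\varphi\cdot\nabla f\big)\le C\sup_{t\le T}\int\rho^{1-\delta}\big(\varphi^2+\jx|\varphi\nabla\varphi|\big).
\end{equation}
\end{lemma}

\begin{proof}
The temperature equation says $\rho\theta D_tS=\theta^\nu H+k\Delta w$. Let $\Phi$ be a primitive of $s\mapsto(R/A)^\nu e^{-\nu s/c_v}$. Then $\rho\theta^{-\nu}D_tS=\rho^{1-\delta}D_t\Phi(S)$. Put $\Pi=\rho^{1-\delta}\Phi(S)$, so that $|\Pi|\le C\rho^{1-\delta}$. Dividing the equation by $w$, and using $H\ge0$ and the continuity equation, we obtain
$$k\big(\Delta f+|\nabla f|^2\big)\le\Pi_t+\dv(\Pi u)-\delta\,\Pi\dv u .$$
Multiply by $\varphi^2$ and integrate by parts over $(0,T)\times\R^3$.
\end{proof}

Let $F(r)$ be the mean value of $-f$ over $(0,T)\times\partial B_r$. Then $F\in H^1_{loc}(0,\infty)$. For radial $\varphi$, Jensen's inequality shows that the left side of \eqref{logi} is at least
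\begin{equation}\label{rad}
4\pi T\int_0^\infty\big(\varphi^2F'^2+2\varphi\varphi'F'\big)r^2\,dr .
\end{equation}

\subsection{The proof of Theorem \ref{thB}}

\begin{proof}
\textbf{Step 1:} Proof of \eqref{low}. Let $N=\log r\ge1$. Let $\psi(s)$ be the continuous function which vanishes outside $[0,N+1]$, equals $1$ on $[1,N]$, and is affine on the two remaining intervals. Take
$$\varphi(x)=|x|^{-1/2}\psi(\log|x|).$$
By \eqref{flow}, the right side of \eqref{logi} is at most $C\cI(Cr)$.

Put $g(s)=\frac d{ds}F(e^s)$. The integral in \eqref{rad} equals $\int(\psi^2(g^2-g)+2\psi\psi'g)\,ds$. We use the identity
$$\psi^2(g^2-g)+2\psi\psi'g=\big(\psi(g-1)+\psi'\big)^2+\psi^2(g-1)-\psi'^2+(\psi^2)'.$$
Since $\int\psi'^2\,ds=2$, it follows that
$$\int\psi^2(g-1)\,ds\le2+C\cI(Cr).$$
Integrate by parts on the left. The interval $[0,1]$ contributes a constant, and we get
$$\int_N^{N+1}2(N+1-s)F(e^s)\,ds\le\log r+C+C\cI(Cr).$$

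The left side is the mean of $-\log w$ for a probability measure on $(0,T)\times\{r<|x|<er\}$ whose density is at most $Cr^{-3}$. Jensen's inequality therefore gives
$$Cr^{-3}\int_0^T\!\!\int_{r<|x|<er}w^{q/\Lambda}\ge\exp\Big(-\frac q\Lambda\big(\log r+C+C\cI(Cr)\big)\Big).$$
By \eqref{flow}, this is \eqref{low}.

\textbf{Step 2:} Proof of (1). Suppose $\cI(r)=o(\log r)$, and take $q=1-\delta$ in \eqref{low}. The left side is at most $Cr\,\cI(Cr)\le r^{1+o(1)}$. The right side is $r^{3-(1-\delta)/\Lambda-o(1)}$. Hence $1-\delta\ge2\Lambda$, that is, $2\gamma+3\delta\le3$, a contradiction. Finally, $\rho_0^{1-\delta}=o(|x|^{-2})$ implies $\cI(r)=o(\log r)$.

\textbf{Step 3:} Proof of (2). Here $\cI$ is bounded, so \eqref{low} gives $p\Lambda\le1$. Suppose that $p\Lambda<1$ and that the dissipation is finite. By \eqref{flow}, $w\approx\jx^{-p\Lambda}$ and $\rho\theta\approx\jx^{-p\gamma}$. Let $\overline w(r)$ be the integral over $(0,T)$ of the mean of $w$ on $\partial B_r$. We can fix $n>1$ so large that
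$$\overline w(r)-\overline w(nr)\ge C^{-1}r^{-p\Lambda}\qquad\text{for all }r\ge1.$$
Test the equation
$$-k\Delta w=\theta^\nu H-c_v\big((\rho\theta)_t+\dv(\rho\theta u)\big)-P\dv u$$
with $\varphi=\big(\min\{r^{-1},|x|^{-1}\}-(nr)^{-1}\big)_+$. As $\varphi+\jx|\nabla\varphi|\le C/r$, we find
\begin{align*}
4\pi k\big(\overline w(r)-\overline w(nr)\big)&\le\frac Cr\Big(1+\int_{B_{nr}}\jx^{-p\gamma}\,dx\Big)\\
&\le C\big(r^{-1}\log(2r)+r^{2-p\gamma}\big).
\end{align*}
Now $p\gamma-2=p\Lambda+p(1-\delta)-2>p\Lambda$, and $p\Lambda<1$. So the right side is $o(r^{-p\Lambda})$, a contradiction.

\textbf{Step 4:} Proof of (3). Let $\delta=1$, and take $\varphi=\zeta(x/r)$ in \eqref{logi}. Young's inequality gives $\int_0^T\!\int_{B_r}|\nabla f|^2\le Cr^3$ for $r\ge1$. By the Cauchy-Schwarz inequality, $\int_r^{2r}|F'|\le Cr$, and hence $F(r)\le Cr$ for $r\ge1$. If $|x|^{-1}\log\rho_0\to-\infty$, then \eqref{flow} would give $F(r)/r\to\infty$.
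\end{proof}

\section{Local existence for fast decaying density}

Throughout this section the hypotheses of Theorem \ref{thC} hold, and
$$\epsilon=p-2-b>0,\qquad s=\frac{1-b}2,\qquad V=\rho_0w_0^{-b}\approx\jx^{-2-\epsilon}.$$
We use the Banach spaces
\begin{gather*}
Y=\cW^2_{s,2},\qquad Z=\{w\in\cW^2_{1,\infty}:\Delta w\in\cW^0_{3,1}\},\\
Y_0=\cW^0_{s-\epsilon,2},\qquad Z_0=\cW^0_{1-\epsilon,1},
\end{gather*}
where $Z$ carries the sum of the two norms. The following rules are immediate from the definition, since $W^{1,6}$ of a bounded domain is an algebra of bounded functions.
\begin{itemize}
\item $\nabla$ maps $\cW^{i+1}_{s_1,r}$ into $\cW^i_{s_1+1,r}$.
\item $\cW^i_{s_1,r_1}\cdot\cW^{i'}_{s_2,r_2}\subset\cW^{i'}_{s_1+s_2,r}$ if $i\ge\max\{1,i'\}$ and $\frac1r=\frac1{r_1}+\frac1{r_2}$.
\item $\cW^i_{s_1,\infty}\subset\cW^i_{s_2,1}$ if $s_2<s_1$.
\end{itemize}
In particular, $\mathbb D=Y\times Y\times Z$ embeds continuously and densely in $\mathbb X=Y\times Y_0\times Z_0$.

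\subsection{The Lagrangian formulation}
Write the flow as $X=\mathrm{id}+\xi$, and put $E=(\mathbb I_3+\nabla\xi)^{-1}$ and $J=\det(\mathbb I_3+\nabla\xi)$. From now on $v$ and $w$ denote $u\circ X$ and $\theta^{\nu+1}\circ X$. Then $\rho\circ X=\rho_0/J$, and \eqref{cns} becomes
\begin{equation}\label{lag}
\left\{\begin{aligned}
&\xi_t=v,\\
&v_t=\rho_0^{-1}\dv(\Sigma E^\top),\\
&w_t=\frac{(\nu+1)w^b}{c_v\rho_0}\Big(k\dv(JEE^\top\nabla w)+\Sigma:(\nabla v\,E)\Big),
\end{aligned}\right.
\end{equation}
where $\Sigma=Jw^bQ(\nabla v\,E)-R\rho_0w^{1-b}\mathbb I_3$. Denote the right side of \eqref{lag} by $\mathcal F(\xi,v,w)$.

\begin{lemma}\label{smooth}
$\mathcal F$ is smooth from a neighbourhood of $(0,u_0,w_0)$ in $\mathbb D$ into $\mathbb X$.
\end{lemma}

\begin{proof}
We expand in power series in the Banach algebras $\cW^1_{0,\infty}$ and $\cW^2_{0,\infty}$. This shows that $E-\mathbb I_3$ and $J-1$ depend smoothly on $\xi$, with values in $\cW^1_{s+1,2}$. It also shows that $w^c=w_0^c(w/w_0)^c$ depends smoothly on $w$, with values in $\cW^2_{c,\infty}$, for each real $c$.

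Next, $\rho_0w^{1-b}\in\cW^1_{3+\epsilon,\infty}$ and $b+s+1<3$. Hence $\Sigma\in\cW^1_{b+s+1,2}$. So the second component of $\mathcal F$ lies in $\cW^0_{b+s+2-p,2}=Y_0$.

Since $b+2s+2=3$, we have $\Sigma:(\nabla v\,E)\in\cW^1_{3,1}$. Also
$$\dv(JEE^\top\nabla w)-\Delta w\in\cW^0_{s+4,2}\subset\cW^0_{3,1}.$$
So the third component lies in $\cW^0_{3+b-p,1}=Z_0$. All the operations involved are bounded and multilinear.
\end{proof}

\subsection{Resolvent estimates}
The principal parts of the linearization of \eqref{lag} are
$$\cA_1v=\rho_0^{-1}\dv\big(w_0^bQ(\nabla v)\big),\qquad\cA_2w=\kappa_0c_v^{-1}V^{-1}\Delta w .$$

\begin{lemma}\label{resolvent}
For $\operatorname{Re}\lambda\ge1$, the maps $\lambda-\cA_1:Y\to Y_0$ and $\lambda-\cA_2:Z\to Z_0$ are bijective, and
\begin{align*}
|\lambda|\|v\|_{Y_0}+\|v\|_Y&\le C\|(\lambda-\cA_1)v\|_{Y_0},\\
|\lambda|\|w\|_{Z_0}+\|w\|_Z&\le C\|(\lambda-\cA_2)w\|_{Z_0}.
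\end{align*}
\end{lemma}

\begin{proof}
\textbf{Step 1:} A local estimate. Let $\cA$ be $\cA_1$ or $\cA_2$, and let $f\in H^1_{loc}$ solve $(\lambda-\cA)f=g\in L^6_{loc}$. Multiply by $V$ and rescale by $2^j$. The functions $2^{j(2+\epsilon)}V(2^j\cdot)$ are $\approx1$ and uniformly H\"older continuous on the rescaled annuli. The first-order coefficients, which come from $\nabla\log w_0$, are uniformly bounded. With $\lambda_j=2^{-j\epsilon}\lambda$, Lemma \ref{interior} gives
\begin{equation}\label{loc}
|\lambda_j|[f]_{j,0}+[f]_{j,2}\le C\sum_{|i-j|\le1}\big(2^{-i\epsilon}[g]_{i,0}+[f]_{i,0}\big).
\end{equation}

\textbf{Step 2:} The operator $\cA_1$. Let $\mathcal H$ be the completion of $C_c^\infty$ in the norm $\|\jx^{-b/2}\nabla v\|_{L^2}$. By Hardy's inequality in Lemma \ref{korn}, and the embedding $H^1\subset L^6$ on the rescaled annuli,
$$Y\subset\mathcal H\subset\cW^0_{s,2}.$$
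Since $3-p=2s-\epsilon$, we have $|\int\rho_0\,g\cdot\bar\phi|\le C\|g\|_{Y_0}\|\phi\|_{\mathcal H}$.

Consider the form
$$\lambda\int\rho_0\,v\cdot\bar\phi+\int w_0^bQ(\nabla v):\nabla\bar\phi.$$
By Lemma \ref{korn} and $\rho_0\le C\jx^{-2-b}$, it is bounded on $\mathcal H$ and coercive, with a coercivity constant independent of $\lambda$. By the Lax-Milgram theorem, $(\lambda-\cA_1)v=g$ has a unique solution in $\mathcal H$, and $\|v\|_{\cW^0_{s,2}}\le C\|g\|_{Y_0}$. Multiplying \eqref{loc} by $2^{js}$ and taking the $l^2$ norm gives $v\in Y$ and the asserted estimate.

\textbf{Step 3:} The operator $\cA_2$. Put $\Gamma=\|g\|_{Z_0}$. Then $\|Vg\|_{\cW^0_{3,1}}\le C\Gamma$, so $Vg\in L^1\cap L^6\subset L^{6/5}$. As in Step 2, $(\lambda-\cA_2)w=g$ has a unique solution in $\dot H^1$, a space which contains $Z$.

Kato's inequality \cite{Ka72} states that $\Delta|w|\ge\operatorname{Re}(\bar w\Delta w/|w|)$. As $\operatorname{Re}\lambda\ge0$, it gives $-\Delta|w|\le CV|g|$. By the maximum principle in $\dot H^1$,
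$$|w(x)|\le C\int\frac{V|g|(x')}{|x-x'|}\,dx'\le\frac{C\Gamma}{\jx}.$$
For the last inequality we used the $L^6$ bound where $|x-x'|<\jx/4$, and the $L^1$ bound elsewhere.

Put $a_j=2^j[w]_{j,0}$, so that $a_j\le C\Gamma$. Multiplying \eqref{loc} by $2^j$ gives $\|w\|_{\cW^2_{1,\infty}}\le C\Gamma$ and
$$a_j\le C\Gamma\min\{1,|\lambda_j|^{-1}\}.$$
We now sum $|\lambda_j|a_j$. We use this bound directly when $|\lambda_j|\le1$, and we insert it into the right side of \eqref{loc} when $|\lambda_j|>1$. Since $|\lambda_j|$ is a geometric sequence,
$$|\lambda|\|w\|_{Z_0}=\sum_j|\lambda_j|a_j\le C\Gamma\Big(1+\sum_{|\lambda_j|\le1}|\lambda_j|+\sum_{|\lambda_j|>1}|\lambda_j|^{-1}\Big)\le C\Gamma .$$
Finally, the equation gives $\|\Delta w\|_{\cW^0_{3,1}}\le C\|\lambda w-g\|_{Z_0}\le C\Gamma$.
\end{proof}

\subsection{The proof of Theorem \ref{thC}}

\begin{proof}
We check that $\mathcal F'(0,u_0,w_0)$ has property (R) of the appendix. Put
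$$\Sigma_0=w_0^bQ(\nabla u_0),\qquad P_0=R\rho_0w_0^{1-b}\mathbb I_3,\qquad\varpi=\frac{\nu+1}{c_vV}.$$
Both $\Sigma_0$ and $P_0$ belong to $\cW^1_{b+s+1,2}$. Then
$$\mathcal F'(0,u_0,w_0)(\xi,v,w)=(v,\cA_1v,\cA_2w)+(0,\mathcal B\xi)+(0,\ \mathcal C_1w,\ \mathcal C_2v+\mathcal C_3w).$$
Here $\mathcal B:Y\to Y_0\times Z_0$ is bounded, by Lemma \ref{smooth}, and
\begin{align*}
\mathcal C_1w&=\rho_0^{-1}\dv\big((b\Sigma_0-(1-b)P_0)\,w/w_0\big),\\
\mathcal C_2v&=\varpi\,(2\Sigma_0-P_0):\nabla v,\\
\mathcal C_3w&=\varpi\,\big(bk\Delta w_0+(2b\Sigma_0-P_0):\nabla u_0\big)\,w/w_0 .
\end{align*}

The first summand has property (R). This follows from Lemma \ref{resolvent} and the fact that $\lambda\xi-v=\xi'$ implies $|\lambda|\|\xi\|_Y\le\|\xi'\|_Y+\|v\|_Y$. The second summand is a bounded operator on $\mathbb X$.

We claim that for every $\eta>0$, the third summand has $\mathbb X$-norm at most
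$$\eta\|(v,w)\|_{Y\times Z}+C_\eta\|(v,w)\|_{Y_0\times Z_0}.$$
Each term contains one of the factors $\Sigma_0$, $P_0$, $\Delta w_0$, and these lie in spaces with a finite summation index. So the annuli with $j>j_0$ contribute at most $\frac\eta2\|(v,w)\|_{Y\times Z}$ when $j_0$ is large. On the remaining bounded set, the terms are controlled by the $C^1$ norms of $v$ and $w$, and we use
$$\|f\|_{C^1}\le\eta'\|f\|_{W^{2,6}}+C_{\eta'}\|f\|_{L^6}.$$
This proves the claim, and hence (R).

By Lemma \ref{lun}, system \eqref{lag} has a solution in $C([0,T];\mathbb D)\cap C^1([0,T];\mathbb X)$ with initial value $(0,u_0,w_0)$. For small $T$ we have $|\xi|+|\nabla\xi|\le\frac12$ and $w\approx w_0$. So $X(t,\cdot)$ is a diffeomorphism of $\R^3$, and $X\in C^1([0,T];W^{2,6}_{loc})$. Therefore
$$(\rho,u,\theta)=(\rho_0/J,\ v,\ w^{1-b})\circ X^{-1}$$
is a strong solution, with $\rho\approx\jx^{-p}$ and $\theta^{\nu+1}\approx\jx^{-1}$. It has finite dissipation because $Y\subset\mathcal H$. Finally,
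$$e^{(\nu+1)S/c_v}\approx\theta^{\nu+1}\rho^{-\Lambda}\approx\jx^{p\Lambda-1},$$
so $S$ is bounded exactly when $p\Lambda=1$.
\end{proof}

\subsection{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{corp}]
Necessity is part (2) of Theorem \ref{thB}.

Suppose $p(1-\delta)\le2$. Then $a=-1/p$ satisfies \eqref{ell}, and \eqref{hyp} holds with $\ell=\jx/8$. So Theorem \ref{thA} gives an entropy-bounded solution. Here $\cN(0)$ is bounded and $\cV(0)$ has compact support. Take $\omega=\theta_0^{\nu+1}\ell^{-2}$ in \eqref{wt}. By \eqref{pt} and Fubini's theorem,
$$\int\theta^\nu|\nabla u|^2\le C\int\omega\,\cV(t)\le C+C\int\theta_0^{\nu+2}\jx^{-4}<\infty,$$
uniformly in $t$. So the dissipation is finite.

Suppose $p(1-\delta)>2$ and $p\Lambda=1$. Then $p\delta=\delta/\Lambda=b$, so $p>2+b$. Outside a compact set, $w_0$ is a constant multiple of $\jx^{-1}$, and $\Delta\jx^{-1}=-3\jx^{-5}$. So Theorem \ref{thC} applies.
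\end{proof}

\begin{proof}[Proof of Corollary \ref{corm}]
If $\delta>\frac13$, choose $p>3$ with $p(1-\delta)\le2$. If $\Lambda<\frac13$, choose $p=1/\Lambda>3$. In both cases Corollary \ref{corp} gives a solution of finite mass.

Conversely, let $\delta\le\frac13\le\Lambda$ and $\rho_0\in L^1$. By H\"older's inequality,
$$\cI(r)\le\|\rho_0\|_{L^1}^{1-\delta}\,\|\jx^{-1}\|_{L^{1/\delta}(B_r)}.$$
This is bounded if $\delta<\frac13$. If $\delta=\frac13$ it is $O((\log r)^{1/3})$, and in that case $\Lambda>\frac13$. In both cases the right side of \eqref{low} with $q=1$ stays away from $0$ as $r\to\infty$, while the left side tends to $0$. So no entropy-bounded strong solution exists.
\end{proof}

\appendix
\section{Some basic lemmas}

The first lemma is the classical local theory away from vacuum.

\begin{lemma}[\cite{Kaw,MN}]\label{classical}
Let $\bar\rho,\bar\theta>0$ be constants, $(\rho_0-\bar\rho,u_0,\theta_0-\bar\theta)\in H^3(\R^3)$, and $\inf\rho_0>0$, $\inf\theta_0>0$. Then \eqref{cns}, \eqref{ic} has a unique solution with $\rho,\theta$ bounded away from $0$ and
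$$(\rho-\bar\rho,u,\theta-\bar\theta)\in C([0,T];H^3),\qquad(u,\theta-\bar\theta)\in L^2(0,T;H^4).$$
The time $T>0$ depends only on the constants in \eqref{par}, on $\bar\rho,\bar\theta$, on a bound for the $H^3$ norm of the data, and on the lower bounds for $\rho_0,\theta_0$.
\end{lemma}

The second is the interior $L^p$ estimate for elliptic systems with a parameter.

\begin{lemma}\label{interior}
Let $\mathcal O\Subset\mathcal O'$ be bounded smooth domains, and let $L_0$ be $L$ or a positive multiple of $\Delta$. Let $C_1^{-1}\le V\le C_1$ and $\|V\|_{C^{1/2}(\mathcal O')}\le C_1$, and let $L_1$ be a first-order operator with coefficients bounded by $C_1$. If $\operatorname{Re}\lambda\ge0$ and $f\in H^1(\mathcal O')$ solves $\lambda Vf-L_0f-L_1f=g\in L^6(\mathcal O')$, then $f\in W^{2,6}(\mathcal O)$ and
$$|\lambda|\|f\|_{L^6(\mathcal O)}+\|f\|_{W^{2,6}(\mathcal O)}\le C\big(\|g\|_{L^6(\mathcal O')}+\|f\|_{L^6(\mathcal O')}\big),$$
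where $C$ depends only on $C_1,L_0,\mathcal O,\mathcal O'$.
\end{lemma}

On $\R^3$, and for $|\lambda|$ above a threshold, this is the resolvent estimate for parameter-elliptic systems \cite[Section 5]{DHP}. Smaller $\lambda$ only add a multiple of $f$ to $g$. The interior form follows by cut-off and interpolation, as in \cite[Theorem 9.11]{GT}.

The third lemma contains the weighted Hardy and Korn inequalities.

\begin{lemma}\label{korn}
For $0\le b<1$ and $v\in C_c^\infty(\R^3;\mathbb C^3)$,
$$\int\jx^{-b-2}|v|^2\le C\int\jx^{-b}|\nabla v|^2\le C'\int\jx^{-b}Q(\nabla v):\nabla\bar v .$$
\end{lemma}

\begin{proof}
The first inequality follows by integration by parts from $\dv(x\jx^{-b-2})\ge(1-b)\jx^{-b-2}$.

For the second, let $D^\circ v$ be the trace-free symmetric part of $\nabla v$. Then $Q(\nabla v):\nabla\bar v\ge2\alpha|D^\circ v|^2$, and
$$\nabla v=\nabla\big(\tfrac12\Delta+\tfrac16\nabla\dv\big)^{-1}\dv D^\circ v.$$
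This Fourier multiplier is smooth away from $0$ and homogeneous of degree zero. So it is bounded on $L^2$ with the $A_2$ weight $\jx^{-b}$ \cite[Chapter V]{St}.
\end{proof}

Finally, let $\mathbb D\subset\mathbb X$ be Banach spaces with a continuous dense embedding. A bounded operator $\cA:\mathbb D\to\mathbb X$ has \emph{property (R)} if there is $\lambda_0>0$ such that, after complexification and for all $\operatorname{Re}\lambda\ge\lambda_0$, the operator $\lambda-\cA$ is bijective and
$$|\lambda|\|f\|_{\mathbb X}+\|f\|_{\mathbb D}\le C\|(\lambda-\cA)f\|_{\mathbb X}.$$
By a Neumann series, (R) persists under perturbations bounded by $\eta\|f\|_{\mathbb D}+C_1\|f\|_{\mathbb X}$ with $\eta$ small. It implies that $\cA$ is sectorial, with graph norm equivalent to the norm of $\mathbb D$ \cite[Proposition 2.1.11]{Lu}. So the following is a special case of \cite[Theorem 8.1.1]{Lu}.

\begin{lemma}\label{lun}
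Let $\mathcal F$ be smooth from a neighbourhood of $f_0$ in $\mathbb D$ into $\mathbb X$, and let $\mathcal F'(f_0)$ have property (R). Then for some $T>0$ the problem $f'=\mathcal F(f)$, $f(0)=f_0$, has a solution in $C([0,T];\mathbb D)\cap C^1([0,T];\mathbb X)$.
\end{lemma}

\end{document}
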